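\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\rmi}{{\rm i}}
\newcommand{\g}{\mathfrak g}
\newcommand{\D}{\mathfrak D}
\newcommand{\M}{\mathcal M}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
\textsc{\LARGE Classification and origin of\\[.2cm] $\mathcal N=2$ theories without an action}\\[1cm]
\textbf{abstract}
\end{center}
We classify the two-derivative field equations of vector multiplets and hypermultiplets with rigid $\mathcal N=2$ supersymmetry in five dimensions, without assuming an action. The general system is given by a hypercomplex manifold, a quadratic map that replaces the gradient of the prepotential, and a field-dependent Fayet-Iliopoulos term that need not be the moment map of the gauging. Each of these systems follows from a supersymmetric Lagrangian of split signature with twice as many multiplets. We then ask which of them are limits of theories without ghosts, and give a necessary and sufficient condition for vector multiplets with compact gauge group and for ungauged hypermultiplets. In particular, a hypercomplex structure is locally a limit of hyperk\"ahler structures precisely when its holonomy is block triangular with orthogonal diagonal blocks.

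\section{Introduction}
Eight supercharges leave room for continuous couplings, but tie these couplings to geometry. In five dimensions, a rigid Lagrangian for vector multiplets and hypermultiplets is fixed by a cubic prepotential, a hyperk\"ahler manifold and the moment map of the gauge group. In the absence of auxiliary fields, the algebra closes only on the mass shell. It therefore produces field equations by itself, and one may ask which equations it allows when no action is required.

It was found in \cite{BCD} that hypermultiplets can then live on any hypercomplex manifold, also in the background of off-shell vector multiplets. Gheerardyn \cite{G03,G04} constructed vector multiplets without an action, in terms of two sets of functions $\gamma^I_{JK}$ and $f^{ijI}$ that obey nonlinear differential conditions. He solved these conditions in the Lagrangian case and gave an example outside it. The dynamical coupling of the two kinds of multiplets is named as a motivation in \cite{G03}, but they are treated separately there and in \cite{G04}. The latter paper also asks whether the new theories have Lagrangians with additional fields, and whether they descend from string theory. Scherk-Schwarz reduction gives a string origin for certain other theories without an action \cite{thesis}. Later work has developed the geometry, notably the special geometries without a metric \cite{CH} and the holonomy of hypercomplex manifolds \cite{Sol,BFGV}. To our knowledge, neither the general coupled system nor the set of theories that have a ghost-free origin has been determined.

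We will classify the coupled systems, without assuming an R-symmetry or a product target space. The conditions of \cite{G03,G04} are solved completely along the way. The class is strictly larger than those considered before, since the current that sources a gauge field can differ from the current of the symmetry that it gauges. We will also show that every member of the class has a Lagrangian with ghosts. Positivity, on the other hand, is a strong restriction. For the two rigid families of \cite{G04}, with a compact gauge group in the case of vector multiplets, we find exactly which theories are limits of ghost-free ones.

Section \ref{class} contains the classification and Section \ref{act} the Lagrangians. Limits of ghost-free theories are treated in Section \ref{vec} for vector multiplets and in Section \ref{hyp} for hypermultiplets. Section \ref{disc} lists what remains open.

\section{Coupled on-shell multiplets}\label{class}
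We use the conventions of \cite{BCD,G04} and absorb the gauge coupling in the other couplings. All statements are local on the target space. The fields are a gauge field $A^I_\mu$ for a real Lie algebra $\g$ of dimension $n$, real scalars $\phi^x$ with $x=1,\dots,n+4m$, and symplectic Majorana spinors $\lambda^r$ with $r=1,\dots,2n+2m$. The gauge algebra acts on the scalars by vector fields and on the fermions by $\phi$-dependent matrices. We make three assumptions.
\begin{enumerate}
\item The supersymmetry rules are Lorentz covariant and commute with gauge transformations. The variations of $\phi$ and $A$ are linear in $\lambda$. The variation of $\lambda$ consists of terms linear in $\D_\mu\phi$ or $F_{\mu\nu}$, terms bilinear in $\lambda$, and terms that only contain $\phi$. All coefficients are smooth functions of $\phi$.
\item At each point of the target space, the terms linear in $\lambda$, $\D\phi$ and $F$ are, in suitable bases, those of $n$ free vector multiplets and $m$ free hypermultiplets.
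\item With $\delta_P$ a covariant translation and $\sigma^I(\phi)$ some functions in the adjoint representation,
\begin{equation}\label{alg}
[\delta_Q(\epsilon_1),\delta_Q(\epsilon_2)]=\delta_P(\tfrac12\bar\epsilon_2\gamma^\mu\epsilon_1)+\delta_G(-\tfrac12\rmi\,\sigma\,\bar\epsilon_2\epsilon_1)\,.
\end{equation}
This holds exactly on the bosons. On the fermions it holds up to linear combinations of Dirac equations $\slashed\D\lambda^r+\dots=0$, where the dots contain no derivatives of fermions.
\end{enumerate}
The bosonic field equations are the supersymmetry variations of these Dirac equations.

We start with the gauge field, and call $\psi^{iI}$ the combination of fermions that appears in its variation. The terms with $\D\phi$ in the commutator on $A^I_\mu$ identify $d\sigma^I$, at each point, with the direction of the $I$-th vector multiplet scalar of assumption 2. The $\sigma^I$ are therefore independent functions, and we obtain
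\begin{align}\label{vrules}
\delta_Q\sigma^I&=\tfrac12\rmi\bar\epsilon\psi^I\,,\qquad \delta_QA^I_\mu=\tfrac12\bar\epsilon\gamma_\mu\psi^I\,,\nonumber\\
\delta_Q\psi^{iI}&=-\tfrac12\rmi\slashed\D\sigma^I\epsilon^i-\tfrac14\slashed F^I\epsilon^i-Y^{ijI}\epsilon_j\,,
\end{align}
with a Lorentz scalar $Y^{ijI}=Y^{jiI}$. To justify the last rule, note that it closes on $A$ for any $Y$. An extra term $\Delta^{ij}\epsilon_j$ has to drop out of the commutator. The bilinears that are odd under $\epsilon_1\leftrightarrow\epsilon_2$ are the ${\rm SU}(2)$ singlets of Clifford rank $0$ and $1$ and the triplet of rank $2$, which is dual to rank $3$. Hence $\gamma_\mu\Delta$ may contain none of these. Of the six inequivalent pieces of $\Delta$, singlet or triplet and of rank $0$, $1$ or $2$, only the triplet of rank $0$ passes this test.

The remaining structure comes from nilpotent subalgebras, as in harmonic superspace \cite{GIOS}. For nonzero $u\in\mathbb C^2$, put $Q_\alpha=u_iQ^i_\alpha$, where $\alpha$ is a spinor index. The right-hand side of (\ref{alg}) is proportional to $\varepsilon^{ij}$, so the $Q_\alpha$ anticommute on the bosons. Write $Q_\alpha\phi^x=E^x_r(u)\lambda^r_\alpha$, and let $D_u$ be the span of the complex vector fields $E_r(u)$. By assumption 2, the complexified tangent space and $D_u$ have the form
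\[
T_{\mathbb C}=\mathbb C^n\oplus(\mathbb C^2\otimes\mathbb C^{2m})\,,\qquad D_u=\mathbb C^n\oplus(u\otimes\mathbb C^{2m})\,,
\]
where the second summand of $T_{\mathbb C}$ is $\ker d\sigma$. Modulo $D_u$ we have
\[
0=\{Q_\alpha,Q_\beta\}\phi\equiv[E_r,E_{r'}]\,\lambda^r_\alpha\lambda^{r'}_\beta\,.
\]
The monomials are independent for $\alpha\neq\beta$, so $D_u$ is involutive. The same then holds for the real distribution $\mathcal K=\bigcap_uD_u$, which is complementary to $\ker d\sigma$. We can thus choose coordinates $(\sigma^I,q^X)$ in which the $\partial/\partial\sigma^I$ span $\mathcal K$.

The distribution $D'_u=D_u\cap\ker d\sigma$ is involutive. It is preserved by brackets with $\partial/\partial\sigma^I$, so it does not depend on $\sigma$. The $D'_u$ are the $(0,1)$ spaces of a sphere of complex structures $J_u$, spanned by a quaternionic triple $\vec J$. Hence the $q^X$ are coordinates on a hypercomplex manifold $\M$. Gauge transformations preserve every $D_u$, and therefore $\mathcal K$. They act as $\delta_Gq^X=-\Lambda^Ik^X_I(q)$, with triholomorphic vector fields $k_I$ on $\M$.

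Choose a vielbein $f^X_{iA}(q)$ adapted to $\vec J$. Let $\omega$ be the spin connection of the Obata connection, the unique torsionless connection that preserves $\vec J$. The variation of $q$ defines the remaining fermions $\zeta^A$, and
\begin{align}\label{hrules}
\delta_Qq^X&=-\rmi\bar\epsilon^i\zeta^Af^X_{iA}\,,\nonumber\\
\delta_Q\zeta^A&=\tfrac12\big(\rmi\slashed\D q^X-\sigma^Ik_I^X\big)f_X^{iA}\epsilon_i-\zeta^B\omega_{XB}{}^A\delta_Qq^X\,.
\end{align}
Indeed, these rules close on $q$ \cite{BCD}. An extra term $\Delta^A(\epsilon)$ in the second one would obey $f^X_{iA}\big(\bar\epsilon_2^i\Delta^A(\epsilon_1)-\bar\epsilon_1^i\Delta^A(\epsilon_2)\big)=0$. Taking $\epsilon_1$ and $\epsilon_2$ along different ${\rm SU}(2)$ directions shows that it vanishes.

Only $Y$ is left to be determined. Put $\psi_\alpha=u_i\psi^i_\alpha$ and $Y=u_iu_jY^{ij}$, and rescale them by constants so that
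\[
Q_\alpha\sigma^I=\psi^I_\alpha\,,\qquad Q_\alpha\psi^I_\beta=C_{\alpha\beta}Y^I\,.
\]
Here $C$ is the antisymmetric charge conjugation matrix. We write $\lambda\cdot\lambda'=C^{\alpha\beta}\lambda_\alpha\lambda'_\beta$, with $C_{\gamma\alpha}C^{\alpha\beta}=\delta_\gamma^\beta$. The anticommutator
\[
\{Q_\alpha,Q_\beta\}\psi_\gamma=C_{\beta\gamma}Q_\alpha Y+C_{\alpha\gamma}Q_\beta Y
\]
contains no derivatives of fermions. By assumption 3 it vanishes identically, so that $Q_\alpha Y=0$.

By assumption 1, $Y^I=f^I+B^I_{rr'}\lambda^r\cdot\lambda^{r'}$, with $B$ symmetric. Take $u'$ independent of $u$, and use $\psi(u)$, $\psi(u')$ and $\zeta$ as a basis of fermions. The $Q_\alpha$ variations of $\psi(u')$ and $\zeta$ contain $n+2m$ independent combinations of the $\slashed\D\phi^x$, while that of $\psi(u)$ contains none. The terms with $\D\phi$ in $Q_\alpha Y$ therefore cancel only if
\[
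Y^I=f^I+\gamma^I_{JK}\,\psi^J\cdot\psi^K\,.
\]
Both $u_1^2\gamma$ and $u_2^2\gamma$ are quadratic polynomials in $u$, so $\gamma$ does not depend on $u$. What remains is
\begin{align}\label{QY}
0=Q_\alpha Y^I={}&\big(\partial_Jf^I+2\gamma^I_{JK}f^K\big)\psi^J_\alpha+\big(\partial_L\gamma^I_{JK}+2\gamma^I_{LM}\gamma^M_{JK}\big)\psi^L_\alpha\,\psi^J\cdot\psi^K\nonumber\\
&+\big(\partial_Xf^I+\partial_X\gamma^I_{JK}\,\psi^J\cdot\psi^K\big)Q_\alpha q^X\,.
\end{align}
All four coefficients vanish separately. For the cubic term in $\psi$, this is seen from the monomials $\psi^L_1\psi^J_3\psi^K_4$ in a basis where $C$ pairs $1$ with $2$ and $3$ with $4$. The $D'_u$ together span the tangent space of $\M$, so $\gamma$ is independent of $q$. We arrive at the conditions in Table \ref{tab}. Those with $\sigma$ derivatives are the conditions of \cite{G03,G04}.

\begin{table}[tb]
\caption{The closure conditions and their general solution}\label{tab}
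\centering\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|lll}
&dependence on $\sigma$&dependence on $q$&solution\\\hline
$\gamma$&$\partial_L\gamma^I_{JK}+2\gamma^I_{LM}\gamma^M_{JK}=0$&$\partial_X\gamma^I_{JK}=0$&$\gamma_{JK}=\frac12M^{-1}h_{JK}$\\
$f$&$\partial_Jf^I+2\gamma^I_{JK}f^K=0$&$df^I(u)|_{D'_u}=0$&$f^{ij}=M^{-1}P^{ij}(q)$
\end{tabular}
\end{table}

To solve them, let $\gamma_J$ be the matrix with entries $\gamma^I_{JK}$. The first condition implies that the connection $\partial_J+2\gamma_J$ is flat. Hence $2\gamma_J=M^{-1}\partial_JM$, where $M(\sigma)$ is an invertible map from $\g$ to the space $R$ of parallel sections. The same condition then gives
\[
\partial_L\partial_JM=2M(\partial_L\gamma_J+2\gamma_L\gamma_J)=0\,.
\]
Since $\gamma^I_{JK}$ is symmetric in $J$ and $K$, the matrix $M$ is the Jacobian of a quadratic map $h:\g\to R$,
\begin{equation}\label{h}
h(\sigma)=h_I\sigma^I+\tfrac12h_{IJ}\sigma^I\sigma^J\,,\qquad M_I=h_I+h_{IJ}\sigma^J\,.
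\end{equation}

The first condition on $f$ says that $P^{ij}=Mf^{ij}$ is independent of $\sigma$. The second says that $f^X_{kA}\partial_XP_{ij}$ has no part that is totally symmetric in $i,j,k$. The rest of this derivative amounts to a one-form. In terms of the real triplet $\vec P$, the condition is thus
\begin{equation}\label{joyce}
d\vec P=\eta\circ\vec J
\end{equation}
for some $R$-valued one-form $\eta$ on $\M$. This is the differential equation that Joyce imposed on a hypercomplex moment map \cite{Joyce}. Finally, $Y$ is gauge covariant if and only if $\gamma$ and $f$ are invariant. In that case $\g$ acts on the parallel sections, so $R$ is a representation, and $M$ and $P$ are equivariant. As $M$ is a polynomial, $h_I$ and $h_{IJ}$ are separately invariant.

The solution for $Y$ can be written as $L^{ij}=0$, where
\begin{equation}\label{L}
L^{ij}=M_IY^{ijI}-\tfrac14\rmi\,h_{IJ}\,\bar\psi^{iI}\psi^{jJ}+P^{ij}(q)\,.
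\end{equation}
The first two terms are the familiar composite linear multiplet \cite{FO,BCD,KL}, now with values in $R$. This suggests how to prove that any such data give a consistent theory. We use two results of \cite[Section 2]{BCD}. The rules (\ref{vrules}) close exactly when $Y$ is an independent field with
\[
\delta_QY^{ij}=-\tfrac12\bar\epsilon^{(i}\slashed\D\psi^{j)}-\tfrac12\rmi\bar\epsilon^{(i}[\sigma,\psi^{j)}]\,.
\]
In this background, the rules (\ref{hrules}) close up to a Dirac equation for $\zeta$, for every hypercomplex manifold with a triholomorphic action.

For independent $Y$ we have $Q_\alpha Y=0$. Equation (\ref{joyce}) gives $Q_\alpha P(u)=0$, and therefore
\[
Q_\alpha\big(M_IY^I-\tfrac12h_{IJ}\psi^I\cdot\psi^J-P(u)\big)=h_{IJ}\psi^J_\alpha Y^I-h_{IJ}Y^I\psi^J_\alpha=0
\]
for all $u$. It follows that $\delta_QL^{ij}=\bar\epsilon^{(i}\chi^{j)}$, where $\chi^i$ is a nonzero multiple of $M\slashed\D\psi^i$ plus terms without derivatives of fermions. Now eliminate $Y$ by $L^{ij}=0$. This does not affect the commutators on the bosons and on $\zeta$, which do not involve $\delta_QY$. In the commutator on $\psi$, the off-shell variation of $Y$ is replaced by the variation of the solution, and the two differ by $M^{-1}\delta_QL$. Hence the algebra closes up to the Dirac equation $M^{-1}\chi^i=0$. We have proved the following.

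\medskip\noindent
\emph{The systems that satisfy assumptions 1--3 are, up to field redefinitions, exactly those given by (\ref{vrules}), (\ref{hrules}) and $L^{ij}=0$, for the following data:
\begin{itemize}
\item a hypercomplex manifold $\M$ of dimension $4m$ with a triholomorphic action of $\g$;
\item an $n$-dimensional representation $R$ of $\g$ and an equivariant map $h:\g\to R$ of the form (\ref{h}), with $\sigma$ in an open set where $M$ is invertible;
\item an equivariant map $\vec P:\M\to R\otimes\mathbb R^3$ that satisfies (\ref{joyce}).
\end{itemize}}

For $m=0$ this is the general solution of the conditions of \cite{G03,G04}, and the Fayet-Iliopoulos parameters are triplets of invariant vectors in $R$. Suppose that $\g$ is compact, and take a regular $\sigma$. Then $M(\sigma)$ intertwines the actions of the Cartan subalgebra that contains $\sigma$. So $R$ has the weights of the adjoint representation, and is isomorphic to it. There are thus exactly three Fayet-Iliopoulos parameters for each generator of the centre, as in a Lagrangian theory. If $\g$ is also semisimple, $h_I$ is a multiple of the Killing form on each simple ideal, and $h_{IJ}$ is a combination of the totally symmetric $d$-symbols of the $\mathfrak{su}(N)$ ideals. In that case $h$ is a gradient, and nothing beyond the Lagrangian theories exists.

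As an illustration, the Abelian example of \cite{G04} corresponds to
\begin{equation}\label{ex}
h=\big(\tfrac12(\sigma^1)^2-2\sigma^2,\ \tfrac12(\sigma^2)^2\big)\,,\qquad P=(0,1)\,,
\end{equation}
where we suppress the triplet index.

\section{Actions}\label{act}
We call a system \emph{standard} if $R=\g^*$, if $h=d\mathcal F$ for an invariant prepotential $\mathcal F$ of degree at most three, and if $\M$ has an invariant hyperk\"ahler metric with moment map $\vec P$. The metrics may have any signature. Such data define a supersymmetric Lagrangian \cite[Section 3]{BCD}, in which $L^{ij}=0$ is the field equation of $Y$. A quadratic term in $\mathcal F$ is obtained by freezing an extra Abelian multiplet. The bosonic Lagrangian has the form
\begin{equation}\label{lag}
\mathcal L=-\tfrac12G_{xy}\D_\mu\phi^x\D^\mu\phi^y-\tfrac14N_{IJ}F^I_{\mu\nu}F^{J\mu\nu}+\dots\,,
\end{equation}
where $N$ is the Hessian of $\mathcal F$ and the dots denote a potential and Chern-Simons terms.

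To any data of Section \ref{class} we will now associate standard data. The idea is Bateman's doubling of the fields \cite{Bat}, and the metric is the Patterson-Walker metric \cite{PW}. The Obata connection splits a tangent vector of $T^*\M$ into a vector $v$ and a covector $\alpha$ on $\M$. Define
\[
\hat G\big((v,\alpha),(w,\beta)\big)=\alpha(w)+\beta(v)\,,\qquad \vec{\hat J}(v,\alpha)=(\vec Jv,-\alpha\circ\vec J)\,.
\]
This is a quaternionic triple, and $\hat G$ is hermitian for it. Let $p$ be the fibre coordinate. The connection is torsionless and preserves $\vec J$, so the three K\"ahler forms are exact:
\[
\vec\omega\big((v,\alpha),(w,\beta)\big)=\alpha(\vec Jw)-\beta(\vec Jv)\,,\qquad \vec\omega=d\,\langle p,\vec J\,dq\rangle\,.
\]
Closure of the three K\"ahler forms implies that the metric is hyperk\"ahler \cite[Lemma 6.8]{Hit}, by an argument that does not depend on the signature.

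As gauge algebra we take $\hat\g=\g\ltimes R^*$, with $R^*$ Abelian. The cotangent lift of $k_I$ preserves $\langle p,\vec Jdq\rangle$ and has moment map $-\langle p,\vec Jk_I\rangle$. An element $\xi\in R^*$ acts by the vertical vector field $(0,\langle\xi,\eta\rangle)$. By (\ref{joyce}), its contraction with $\vec\omega$ is $d\langle\xi,\vec P\rangle$, so its moment map is $\langle\xi,\vec P\rangle$. These vertical fields commute with each other and leave $\vec P$ invariant. The whole construction is equivariant under $\g$, and the antisymmetry of the Poisson bracket then gives equivariance under $R^*$. The overall normalisation of the moment map can be absorbed in $\hat G$.

Denote the scalars of the vector multiplets by $(\sigma,\tau)\in\g\oplus R^*$, and take
\begin{equation}\label{F}
\mathcal F=\langle\tau,h(\sigma)\rangle\,.
\end{equation}
This is invariant under $\g$. Its variation under $\xi$ is proportional to $\langle\xi,\sigma\cdot h(\sigma)\rangle$, which vanishes since equivariance gives $\sigma\cdot h(\sigma)=M[\sigma,\sigma]=0$. The Hessian is nondegenerate and of split signature, because its off-diagonal block is $M$ and its $\tau\tau$ block is zero. We have thus obtained standard data.

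The projection $T^*\M\to\M$ is triholomorphic and equivariant for $\hat\g\to\g$. The $R$ component of the new linear multiplet is precisely (\ref{L}). Hence the original fields transform among themselves by the original rules, and obey the original field equations. The reflection $(\tau,p)\to(-\tau,-p)$, extended to the superpartners, is a symmetry of the new rules, so the added multiplets can consistently be set to zero. This gives the following result.

\medskip\noindent
\emph{Every system of Section \ref{class} is both a closed subsystem and a consistent truncation of a supersymmetric Lagrangian theory of split signature, with $2n$ vector multiplets and $2m$ hypermultiplets.}
\medskip

The added multiplets are Lagrange multipliers, and varying them is a convenient way to obtain the bosonic field equations. The connection in the scalar equations is the product of $\gamma^I_{JK}$ and the Obata connection. The Maxwell equation reads
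\begin{equation}\label{max}
\D^\nu F_{\nu\mu}+2\gamma_J\,\D^\nu\sigma^JF_{\nu\mu}+\dots\ \propto\ M^{-1}\eta_X\D_\mu q^X\,,
\end{equation}
up to fermions, where the dots contain the Chern-Simons term and the current of $\sigma$. In a standard theory, $\eta$ is obtained from the $k_I$ by lowering an index. In general the two are independent.

This freedom is already visible for flat target spaces. Take $\g=\mathfrak u(1)^3$, $h=\sigma$ and $\M=\mathbb H^3$, and let $k_I$ rotate the $I$-th quaternion, with flat moment map $\vec\mu_I$. For any real matrix $c$ we may choose
\[
\vec P^I=\sum_Kc^{IK}\vec\mu_K\,.
\]
The unit matrix gives three copies of $\mathcal N=2$ electrodynamics. Suppose that the bosonic equations follow from a Lagrangian of the form (\ref{lag}), supersymmetric or not. Then $G$ and $N$ are constant. With $G_0$ the Euclidean metric, (\ref{max}) requires $G(k_J,\cdot)\propto\sum_K(Nc)_J{}^KG_0(k_K,\cdot)$. The left-hand side depends only on the $J$-th quaternion, so $Nc$ is diagonal. As $N$ is symmetric and invertible, this forces
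\[
c^{12}c^{23}c^{31}=c^{21}c^{32}c^{13}\,.
\]
For generic $c$ there is therefore no such Lagrangian, although $\gamma=0$ and $\M$ is flat.

\section{Limits of vector multiplets}\label{vec}
The Lagrangians just found have ghosts. Consider instead theories whose scalar and vector kinetic terms are those of (\ref{lag}), with $G$ and $N$ positive definite. This includes ghost-free supergravities in the Einstein frame, with any gauging and potential. Their scalar equations contain the Levi-Civita connection of $G$, and their Maxwell equations contain $(N^{-1}\partial_xN)\,\D^\nu\phi^xF_{\nu\mu}$. We call a system a \emph{ghost-free limit} if these two sets of coefficients converge locally uniformly to its own along some sequence of such theories. Changes of target space coordinates and constant linear redefinitions of the vector fields are allowed along the sequence. No supersymmetry is required of its members.

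Call a family of linear maps of a real vector space $V$ \emph{graded-symmetric} if it preserves a flag
\[
0=V_0\subset V_1\subset\dots\subset V_\ell=V
\]
and acts on each $V_a/V_{a-1}$ by maps that are symmetric for some positive scalar product $G_a$. We define \emph{graded-orthogonal} in the same way. By the Jordan-H\"older theorem, it is equivalent to ask for such a scalar product on each composition factor.

Both properties pass to subfamilies and invariant subspaces, and hence to consistent truncations. Moreover, if a compact group normalises the family (or its linear span), the flag and the $G_a$ can be chosen invariant under that group. To see this, take a maximal flag that is preserved by both. In each quotient, the sum of all irreducible subspaces of the family is invariant under the group, so it is the whole quotient. The quotient is thus a direct sum of composition factors and has a suitable scalar product, which we average over the group.

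These families arise as limits, by an argument familiar from the degenerations of orthogonal groups \cite{CDW}. Let $N_s$ be a sequence of positive forms on $V$. Diagonalise them with respect to a fixed one, and pass to a subsequence in which the eigenbases converge and all ratios of eigenvalues converge in $[0,\infty]$. Collecting comparable eigenvalues into blocks, we get
\[
N_s=\bigoplus_a\rho_{s,a}G_{s,a}\,,\qquad G_{s,a}\to G_a>0\,,\qquad \rho_{s,a}/\rho_{s,a+1}\to0\,.
\]
If $N_sT_s=S_s^{\rm T}N_s$ with $T_s\to T$ and $S_s\to S$, then
\[
(T_s)_{ab}=\frac{\rho_{s,b}}{\rho_{s,a}}\,G_{s,a}^{-1}\big((S_s)_{ba}\big)^{\rm T}G_{s,b}\,.
\]
Hence $T_{ab}=0$ for $a>b$, and $G_aT_{aa}=S_{aa}^{\rm T}G_a$. Taking $S_s=T_s$ shows that the limits of $N_s$-symmetric maps form a graded-symmetric family. Taking $S_s=T_s^{-1}$ shows that the invertible limits of $N_s$-orthogonal maps form a graded-orthogonal family.

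The matrices $N^{-1}\partial_xN$ are symmetric with respect to $N$. Comparing with (\ref{max}), we see that in a ghost-free limit the matrices $\gamma_J(\sigma)$ are graded-symmetric at every $\sigma$. This holds for any $\g$, with or without hypermultiplets.

For the converse, let $m=0$, let $\g$ be compact, and suppose that the $\gamma_J(\sigma_0)$ are graded-symmetric. We first move to a gauge invariant base point. Identify $R$ with $\g$, as a vector space, through $M(\sigma_0)$. Then
\[
M(\sigma)=1+2(\sigma-\sigma_0)^J\gamma_J(\sigma_0)
\]
is block triangular with symmetric diagonal blocks. By equivariance, it is invertible on the adjoint orbit of $\sigma_0$. This orbit is connected, so the diagonal blocks are positive on it. They are then also positive at the average $\sigma_*$ of the orbit, and on the segment from $\sigma_*$ to $\sigma_0$. The matrices $\gamma_J(\sigma_*)=M(\sigma_*)^{-1}\gamma_J(\sigma_0)$ are graded-symmetric for the scalar products $G_aM_{aa}(\sigma_*)$.

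Now identify $R$ with $\g$ through $M(\sigma_*)$, which is equivariant. Up to a constant,
\[
h=x+x\circ x\,,\qquad x=\sigma-\sigma_*\,,\qquad (x\circ y)^I=\gamma^I_{JK}(\sigma_*)\,x^Jy^K\,.
\]
Choose a gauge invariant flag and scalar products $G_a$ for the $\gamma_J(\sigma_*)$, and an invariant splitting $V_a=V_{a-1}\oplus W_a$. The product is commutative and each $V_a$ is an ideal, so $W_b\circ W_c\subset V_{\min(b,c)}$. For $\kappa>0$, put $N_\kappa=\bigoplus_a\kappa^{-a}G_a$ and
\[
C_\kappa(x,y,z)=\kappa^{-a}G_a\big(x,(y\circ z)_a\big)\,,\qquad x\in W_a,\ y\in W_b,\ z\in W_c,\quad a\le b\le c\,.
\]
For $b=c$ this is symmetric in $y$ and $z$ by commutativity. For $a=b$ it is symmetric in $x$ and $y$ by graded symmetry. It therefore extends to a totally symmetric invariant form.

Define a product by $N_\kappa(x,y\circ_\kappa z)=C_\kappa(x,y,z)$, and take $y\in W_b$ and $z\in W_c$ with $b\le c$. For $a\le b$, the $W_a$ component of $y\circ_\kappa z$ equals that of $y\circ z$. For $a>b$ it is of order $\kappa^{a-b}$, while that of $y\circ z$ is zero. Hence $\circ_\kappa\to\circ$ as $\kappa\to0$. The standard theory with prepotential
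\[
\mathcal F_\kappa=\tfrac12N_\kappa(x,x)+\tfrac13C_\kappa(x,x,x)
\]
and Fayet-Iliopoulos term $N_\kappa\vec P$ is equivalent to the data $h_\kappa=x+x\circ_\kappa x$ and $\vec P$. So all its transformation rules and field equations converge to the given ones. Its Hessian is positive at $\sigma_*$. For small $\kappa$ the Hessian is nondegenerate on a fixed convex neighbourhood of the segment to $\sigma_0$, and hence positive there. We conclude the following.

\medskip\noindent
\emph{A system of vector multiplets with compact gauge algebra is a ghost-free limit near $\sigma_0$ if and only if the matrices $\gamma_J(\sigma_0)$ are graded-symmetric. In that case it is a limit of ghost-free supersymmetric Lagrangian theories with the same fields and gauge algebra.}
\medskip

In such a limit, each block of multiplets moves as a probe in the background of the later blocks. The example (\ref{ex}) is of this type. It is the limit $\kappa\to0$ of
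\[
\mathcal F=\tfrac16(\sigma^1)^3-2\sigma^1\sigma^2+\tfrac1{6\kappa}(\sigma^2)^3
\]
with Fayet-Iliopoulos term $(0,1/\kappa)$, which is ghost-free for $\sigma^1>0$ and $\sigma^1\sigma^2>4\kappa$.

This behaviour is exceptional. Graded symmetry implies that ${\rm tr}(\gamma_I\gamma_J\gamma_K)$ is totally symmetric. For the Abelian theory
\[
h=\big(\sigma^1+(\sigma^2)^2,\ \sigma^2+(\sigma^3)^2,\ \sigma^3+(\sigma^1)^2\big)
\]
we find ${\rm tr}(\gamma_2\gamma_3\gamma_1)=1$ and ${\rm tr}(\gamma_1\gamma_3\gamma_2)=0$ at the origin. The traces are rational in $\sigma$ and in the coefficients of $h$. Therefore a generic Abelian theory with $n\ge3$ is nowhere a ghost-free limit, nor a truncation of one.

\section{Limits of hypermultiplets}\label{hyp}
When connections converge locally uniformly, parallel transport along each loop converges as well. The argument of Section \ref{vec} thus shows that the local holonomy of the scalar connection of a ghost-free limit is graded-orthogonal. In particular, this holds for the Obata connection of $\M$, whatever the vector multiplets are. We will prove the converse for ungauged hypermultiplets.

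We use the following standard facts \cite{Sal,BCD,Sol}. A hypercomplex structure is real analytic, and the Obata curvature is of type $(1,1)$ for every $J_u$. The twistor space $Z=\M\times\mathbb{CP}^1$ is a complex manifold that fibres holomorphically over $\mathbb{CP}^1$. The points of $\M$ are real holomorphic sections with normal bundle $\mathcal O(1)^{2m}$. We also use the construction of \cite[Theorem 3.3]{HKLR}, which is local near the sections. It starts from a holomorphic fibration over $\mathbb{CP}^1$ with a holomorphic $\mathcal O(2)$-valued symplectic form on the fibres, and a compatible real structure over the antipodal map. The real sections with normal bundle $\mathcal O(1)^{2m}$ then form a hyperk\"ahler manifold, possibly indefinite, of which the fibration is the twistor space.

Suppose that the holonomy near a point $q_0$ is graded-orthogonal. It commutes with $\vec J$, so we may choose the flag and the $G_a$ invariant under the unit quaternions. Parallel transport gives parallel quaternionic subbundles $V_a$ of $T\M$, with parallel hermitian metrics on the quotients. For each $u$, these metrics define parallel $(2,0)$-forms $\Omega_a$ that depend quadratically on $u$. The Obata connection induces the $\bar\partial$ operator of each $J_u$. Hence the $V_a$ are holomorphic subbundles of the vertical tangent bundle of $Z$, and the $\Omega_a$ are holomorphic $\mathcal O(2)$-valued symplectic forms on their quotients.

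We next introduce holomorphic normal coordinates, in the manner of \cite{Kap}. Take $J_u$-holomorphic coordinates $z$ centred at $q_0$, with Christoffel symbols $\Gamma(z,\bar z)$. As the curvature has no $(2,0)$ part, $\Gamma(z,0)$ is a flat torsionless holomorphic connection. Let $y$ be its affine coordinates, with values in $(T_{q_0}\M,J_u)$, normalised by $y=0$ and $dy=1$ at $q_0$. They are canonical and depend analytically on $u$. The $V_a$ and $\Omega_a$ are holomorphic and parallel, so they are parallel for $\Gamma(z,0)$ and constant in these coordinates.

The coordinates $y$ identify a neighbourhood of the section $q_0$ in $Z$ with a neighbourhood of the zero section of its normal bundle $\mathcal O(1)^{2m}$. The identification is holomorphic on each fibre, and it respects the real structures because it is canonical. Use a local coordinate $t$ on $\mathbb{CP}^1$ and a holomorphic frame of the bundle. The $(0,1)$ vectors of $Z$ are then spanned by
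\begin{equation}\label{X}
\frac{\partial}{\partial\bar y}\qquad\text{and}\qquad\frac{\partial}{\partial\bar t}+X(t,\bar t,y)\cdot\frac{\partial}{\partial y}\,.
\end{equation}
Integrability says that $X$ is holomorphic in $y$, and the normalisation gives $X=O(y^2)$. Conversely, since the base has complex dimension one, (\ref{X}) is integrable for every $X$ that is holomorphic in $y$.

Choose a quaternionic splitting of the flag at $q_0$, and write $y=(y_1,\dots,y_\ell)$ accordingly. The bracket of the last vector in (\ref{X}) with $\partial/\partial y$ is given by $-\partial X/\partial y$. Since the $V_a$ and $\Omega_a$ are constant and holomorphic, this matrix preserves the flag, and its diagonal blocks preserve the $\Omega_a$. In other words, $X_a$ depends only on $y_a,\dots,y_\ell$, and
\[
X_a=\Omega_a^{-1}\frac{\partial H_a}{\partial y_a}\,,\qquad H_a=H_a(t,\bar t,y_a,\dots,y_\ell)\,.
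\]
We fix $H_a$ by requiring that it vanishes at $y_a=0$. It is then of order $y^3$. By uniqueness, it is compatible with the real structure and globally defined as an $\mathcal O(2)$-valued $(0,1)$-form on $\mathbb{CP}^1$. For $\ell=1$, it is the analogue of the hyperk\"ahler potential of harmonic superspace \cite{GIOS}.

Now put
\[
\Omega_\kappa=\sum_a\kappa^{-a}\Omega_a\,,\qquad H_\kappa=\sum_a\kappa^{-a}H_a\,.
\]
The Hamiltonian vector field of $H_\kappa$ with respect to $\Omega_\kappa$ has the components
\begin{equation}\label{Xk}
X_{\kappa,b}=X_b+\sum_{a<b}\kappa^{b-a}\,\Omega_b^{-1}\frac{\partial H_a}{\partial y_b}\,.
\end{equation}
It is polynomial in $\kappa$, of order $y^2$, and equal to $X$ at $\kappa=0$. Inserting it in (\ref{X}) defines a fibration $Z_\kappa$ with the same real structure. For $\kappa>0$, the form $\Omega_\kappa$ is holomorphic on $Z_\kappa$, because $X_\kappa$ is Hamiltonian.

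The holomorphic sections of $Z_\kappa$ are the solutions of $\partial_{\bar t}y=X_\kappa(t,\bar t,y)$. At $y=0$, the linearised operator is the $\bar\partial$ operator of $\mathcal O(1)^{2m}$. It is surjective, and its real kernel is $T_{q_0}\M$. By the implicit function theorem in H\"older spaces, the small real solutions are parametrised by a fixed ball in $T_{q_0}\M$. They depend smoothly on the point of the ball and on $\kappa$, including $\kappa=0$, where they are the points of $\M$ near $q_0$. After shrinking the ball, they all have normal bundle $\mathcal O(1)^{2m}$, and evaluation at each $u$ is a local diffeomorphism onto the fibre.

The complex structures $\vec J_\kappa$ on the ball are pulled back by these evaluation maps. They therefore converge to $\vec J$ with all derivatives, and so do their Obata connections. For $\kappa>0$, the construction of \cite{HKLR} gives a hyperk\"ahler metric for $\vec J_\kappa$. Since $X_\kappa=O(y^2)$, its value at the centre is that of the flat model, $\bigoplus_a\kappa^{-a}G_a$. Being nondegenerate, it is positive on the whole ball. This completes the proof of our last result.

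\medskip\noindent
\emph{For a hypercomplex manifold $\M$ and a point $q_0$, the following are equivalent:
\begin{itemize}
\item the sigma model on $\M$ is a ghost-free limit near $q_0$;
\item the local holonomy of the Obata connection at $q_0$ is graded-orthogonal;
\item near $q_0$, the structure $\vec J$ is a smooth limit of hypercomplex structures that admit positive definite hyperk\"ahler metrics.
\end{itemize}}

For a single hypermultiplet, a quaternionic flag is trivial, so a ghost-free limit is already hyperk\"ahler. The homogeneous hypercomplex structure on ${\rm SU}(3)$ has holonomy ${\rm GL}(2,\mathbb H)$ \cite{Sol}, which by analyticity is also its local holonomy. It is therefore nowhere a ghost-free limit, nor a truncation of one.

New limits do exist from two hypermultiplets on. Take the structure of Section \ref{act} on $T^*\M$, for a non-flat hyperk\"ahler manifold $\M$ (see \cite{Ver} for total spaces of this kind). The vertical bundle is parallel, and the connections on it and on the quotient are pulled back from $\M$ \cite{PW}. The holonomy is thus graded-orthogonal. If there were a positive parallel metric, the space would split locally as a product, and the curvature of the vertical bundle would vanish whenever one of its arguments lies in the complementary factor. This curvature is a nonzero pull-back from $\M$, so no such metric exists.

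\section{Discussion}\label{disc}
We have found all rigid two-derivative systems of vector multiplets and hypermultiplets in five dimensions that realise the algebra (\ref{alg}). An action ties $R$ to $\g^*$, $h$ to a prepotential, $\vec J$ to a metric and $\vec P$ to the gauging. Supersymmetry alone requires none of these relations, but it still forces the target space to be a product and $h$ to be quadratic. Every such system has a supersymmetric Lagrangian with extra fields, although these fields propagate and bring ghosts.

Our results also restrict the string theory origin asked for in \cite{G04}. A compactification whose two-derivative scalar and vector kinetic terms are positive can only produce graded theories through consistent truncations and decoupling limits. This excludes generic systems of three or more Abelian vector multiplets, and target spaces such as ${\rm SU}(3)$. For the graded theories of Sections \ref{vec} and \ref{hyp} we have constructed ghost-free supersymmetric parents, but we have not embedded these parents in a compactification.

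For coupled systems, and for non-compact gauge algebras, we have only shown that the two graded conditions are necessary. In the coupled case a full criterion should also involve $\vec P$ and the $k_I$. Tensor multiplets and local supersymmetry lie outside our assumptions, and it would be interesting to know which of the new couplings survive when gravity is dynamical.

\begin{thebibliography}{99}
\bibitem{BCD} E.~Bergshoeff, S.~Cucu, T.~de Wit, J.~Gheerardyn, R.~Halbersma, S.~Vandoren and A.~Van Proeyen, \emph{Superconformal $N=2$, $D=5$ matter with and without actions}, JHEP 10 (2002) 045, hep-th/0205230.
\bibitem{G03} J.~Gheerardyn, \emph{A generalisation of (very) special geometry}, hep-th/0310181.
\bibitem{G04} J.~Gheerardyn, \emph{New aspects of $\mathcal N=2$ theories}, hep-th/0412039.
\bibitem{thesis} J.~Gheerardyn, \emph{Aspects of on-shell supersymmetry}, Ph.D. thesis, hep-th/0411126.
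\bibitem{CH} V.~Cort\'es and K.~Hasegawa, \emph{The H/Q-correspondence and a generalization of the supergravity c-map}, arXiv:2207.09013.
\bibitem{Sol} A.~Soldatenkov, \emph{Holonomy of the Obata connection on ${\rm SU}(3)$}, Int. Math. Res. Not. (2012) 3483.
\bibitem{BFGV} B.~Brienza, U.~Fowdar, G.~Gentili and L.~Vezzoni, \emph{The holonomy of the Obata connection on Joyce hypercomplex manifolds}, arXiv:2509.07722.
\bibitem{GIOS} A.~Galperin, E.~Ivanov, V.~Ogievetsky and E.~Sokatchev, \emph{Harmonic Superspace}, Cambridge University Press, 2001.
\bibitem{Joyce} D.~Joyce, \emph{The hypercomplex quotient and the quaternionic quotient}, Math. Ann. 290 (1991) 323.
\bibitem{FO} T.~Fujita and K.~Ohashi, \emph{Superconformal tensor calculus in five dimensions}, Prog. Theor. Phys. 106 (2001) 221, hep-th/0104130.
\bibitem{KL} S.~M.~Kuzenko and W.~D.~Linch, \emph{On five-dimensional superspaces}, hep-th/0507176.
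\bibitem{Bat} H.~Bateman, \emph{On dissipative systems and related variational principles}, Phys. Rev. 38 (1931) 815.
\bibitem{PW} E.~M.~Patterson and A.~G.~Walker, \emph{Riemann extensions}, Quart. J. Math. 3 (1952) 19.
\bibitem{Hit} N.~J.~Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. 55 (1987) 59.
\bibitem{CDW} D.~Cooper, J.~Danciger and A.~Wienhard, \emph{Limits of geometries}, Trans. Amer. Math. Soc. 370 (2018) 6585.
\bibitem{Sal} S.~M.~Salamon, \emph{Differential geometry of quaternionic manifolds}, Ann. Sci. \'Ec. Norm. Sup. 19 (1986) 31.
\bibitem{HKLR} N.~J.~Hitchin, A.~Karlhede, U.~Lindstr\"om and M.~Ro\v cek, \emph{Hyperk\"ahler metrics and supersymmetry}, Commun. Math. Phys. 108 (1987) 535.
\bibitem{Kap} M.~Kapranov, \emph{Rozansky-Witten invariants via Atiyah classes}, Compositio Math. 115 (1999) 71.
\bibitem{Ver} M.~Verbitsky, \emph{Hyperk\"ahler manifolds with torsion obtained from hyperholomorphic bundles}, math/0303129.
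\end{thebibliography}
\end{document}
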